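\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a phase transition]{A short proof of the phase transition on Exel crossed products associated to dilation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Raeburn and Ramagge classified the KMS states on the Toeplitz algebra of the Exel system associated to an integer matrix $A$. We give a short, self-contained proof of their theorem. For $\beta>\log|\det A|$, one identity embeds the KMS$_\beta$ states as a compact convex set of probability measures on $\T^d$. Ordinary Gibbs states account for the point masses, so every probability measure occurs. The states at $\beta=\log|\det A|$ and $\beta=\infty$ are then obtained as limits.
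\end{abstract}

\maketitle

\section{Introduction}

A classification of KMS states has two halves. One shows that a KMS state is determined by some simpler object, such as a measure, and one shows that every such object comes from a KMS state. The second half is usually the laborious one. Here we show that, for the phase transition found by Laca, Raeburn and Ramagge \cite{lrr}, nearly all of that labour can be avoided.

The Toeplitz-Cuntz algebra $\TT\OO_n$ shows what one can hope for. It acts on a Fock space whose $j$th level has dimension $n^j$. For $\beta>\log n$, the operator which multiplies that level by $e^{-j\beta}$ has finite trace, and the associated Gibbs state is a KMS$_\beta$ state because the trace is cyclic (compare \cite{eva}). We will need no construction more elaborate than this.

To state the theorem, let $A\in M_d(\Z)$ have $N:=|\det A|\neq 0$, and let $\sigma_A$ be the $N$-to-one covering $e^{2\pi ix}\mapsto e^{2\pi iAx}$ of $\T^d$. For $f\in C(\T^d)$, put
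\[
\alpha_A(f)=f\circ\sigma_A\quad\text{and}\quad L(f)(z)=\frac1N\sum_{\sigma_A(w)=z}f(w).
\]
Let $M_L$ be $C(\T^d)$, made into a Hilbert bimodule over $C(\T^d)$ by $f\cdot x\cdot g=fx\alpha_A(g)$ and $\langle x,y\rangle=L(\bar xy)$. As in \cite{lrr}, the Toeplitz algebra of the Exel system $(C(\T^d),\alpha_A,L)$ is $\TT(M_L)$, and the Exel crossed product $C(\T^d)\rtimes_{\alpha_A,L}\N$ is its Cuntz-Pimsner quotient $\OO(M_L)$. On both algebras, $\sigma$ denotes the gauge action lifted to $\R$.

\begin{thm}[{\cite[Theorem~1.1]{lrr}}]\label{main}
Let $A\in M_d(\Z)$ be a matrix with $\det A\neq0$.

\smallskip
\textnormal{(a)} If $(\TT(M_L),\sigma)$ has a KMS$_\beta$ state, then $\beta\geq\log|\det A|$.

\smallskip
\textnormal{(b)} If $\log|\det A|<\beta\leq\infty$, then there is an affine homeomorphism of the KMS$_\beta$ states of $(\TT(M_L),\sigma)$ onto the simplex $\Prob(\T^d)$ of probability measures on $\T^d$.

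\smallskip
\textnormal{(c)} When $A$ is a dilation matrix, there is exactly one KMS$_{\log|\det A|}$ state of $(\TT(M_L),\sigma)$. It factors through the quotient map $Q:\TT(M_L)\to C(\T^d)\rtimes_{\alpha_A,L}\N$.

\smallskip
\textnormal{(d)} All ground states of $(\TT(M_L),\sigma)$ are KMS$_\infty$ states.
\end{thm}

The idea is to work only with the map from states to measures. There is a projection $P\in\TT(M_L)$ such that every KMS$_\beta$ state $\phi$ satisfies
\[
\phi(fP)=\phi(f)-Ne^{-\beta}\phi(L(f))\quad\text{for $f\in C(\T^d)$.}
\]
For $\beta>\log N$, this shows that $\phi$ is determined by the measure $f\mapsto\phi(fP)$. Because $P$ lies in the $C^*$-algebra, the measure depends continuously on $\phi$, and so the normalised measures form a compact convex set. It is therefore enough to realise the point masses, and a point mass comes from a Gibbs state on the tree of preimages of the point.

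We fix conventions in \S\ref{sec-not}, introduce $P$ in \S\ref{sec-pres}, and prove the displayed identity and part (a) in \S\ref{sec-formula}. The Gibbs states appear in \S\ref{sec-exist}, and the convexity argument, which gives (b) for finite $\beta$, in \S\ref{sec-par}. We then take limits, obtaining (c) in \S\ref{sec-crit} and the assertions about $\beta=\infty$ in \S\ref{sec-ground}. No result of \cite{lrr}, and no general theorem about KMS states of Pimsner algebras, is used.

The closest earlier arguments, apart from \cite{lrr}, are those of Laca and Neshveyev \cite[\S2]{ln}, of Afsar, an Huef and Raeburn \cite[Theorem~5.1]{aahr}, and of Kakariadis \cite{kak}. These three papers treat more general bimodules, and all four construct a state from an arbitrary admissible measure or trace. In \cite{ln} this is done with a theory of induced traces on Hilbert modules, including induction in stages. In \cite{lrr,aahr,kak} one first proves that a formula on spanning elements implies the KMS condition, and then computes a sum of vector states in an induced representation to check the formula. The present proof needs none of these steps. It also does without the decomposition into orthogonal corners in \cite[\S7]{lrr} and the conditional expectations in \cite[\S5]{lrr}.

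The ingredients that remain are known. The identities in \S\ref{sec-formula}, and their solution by a geometric series, are special cases of calculations in \cite[Theorem~2.1]{ln} and \cite[\S\S3--4]{aahr}, and $P$ is the projection of \cite[\S7]{lrr}. The use of Gibbs states on Fock space goes back to Evans \cite{eva} and underlies \cite{ln}. Our representation is, up to normalisation, the one that \cite[\S5]{aahr} attaches to a point mass, and KMS states carried by backward orbits also occur in \cite{ikw}. Critical states are obtained as limits in \cite{ln,lrr,aahr}, our uniqueness argument is a variant of that in \cite[Theorem~5.3]{lrr}, and the description of ground states follows \cite[Theorem~2.2]{ln}. Our contribution is the observation that a standard convexity argument makes these easy ingredients suffice.

\section{Notation and conventions}\label{sec-not}

\subsection{Integer matrices}
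We call $A$ a \emph{dilation matrix} if all its complex eigenvalues have modulus greater than $1$. Put $B=A^t$, and let $\Sigma$ be a set of representatives for the $N$ cosets of $B\Z^d$ in $\Z^d$. The characters $\gamma_m(z)=z^m$, $m\in\Z^d$, span a dense subspace of $C(\T^d)$, and hence of $M_L$. They satisfy $\alpha_A(\gamma_m)=\gamma_{Bm}$ and
\begin{equation}\label{Lchar}
L(\gamma_m)=\begin{cases}\gamma_{B^{-1}m}&\text{if $m\in B\Z^d$}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The first case holds because $L\circ\alpha_A$ is the identity. In the second, there exists $n\in\Z^d$ with $m^tA^{-1}n=(B^{-1}m)^tn\notin\Z$. So $\gamma_m$ is nontrivial on $\ker\sigma_A=\{e^{2\pi iA^{-1}n}:n\in\Z^d\}$, and sums to zero over every coset of this group.

\subsection{Hilbert bimodules}
A \emph{representation} of $M_L$ in a unital $C^*$-algebra is a linear map $\psi$ on $M_L$ together with a unital $*$-homomorphism $\pi$ on $C(\T^d)$ such that
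\[
\psi(f\cdot x\cdot g)=\pi(f)\psi(x)\pi(g)\quad\text{and}\quad\psi(x)^*\psi(y)=\pi(\langle x,y\rangle).
\]
The algebra $\TT(M_L)$ is generated by a universal representation $(i_M,i_C)$. The dynamics $\sigma_t$ fixes $i_C(f)$ and multiplies $i_M(x)$ by $e^{it}$.

Write $\Theta_{x,y}$ for the operator $x\cdot\langle y,\,\cdot\,\rangle$ on $M_L$. By \eqref{Lchar}, $\sum_{m\in\Sigma}\Theta_{\gamma_m,\gamma_m}$ fixes every character, and so is the identity (an observation of Packer and Rieffel \cite{pr}). Thus $f$ acts on the left of $M_L$ as $\sum_{m\in\Sigma}\Theta_{f\gamma_m,\gamma_m}$, and the definition of $\OO(M_L)$ says that $\ker Q$ is the closed ideal generated by the elements
\begin{equation}\label{kerQ}
i_C(f)-\sum_{m\in\Sigma}i_M(f\gamma_m)i_M(\gamma_m)^*,\qquad f\in C(\T^d).
\end{equation}

\subsection{KMS states}
Our conventions are those of \cite{lrr}. For real $\beta$, a state $\phi$ is a KMS$_\beta$ state if $\phi(ab)=\phi(b\sigma_{i\beta}(a))$ for all analytic $a$ and all $b$; when $\beta=0$ we also require that $\phi$ is $\sigma$-invariant. As usual, it is enough to consider $a$ in a dense $\sigma$-invariant $*$-algebra of analytic elements \cite[\S5.3.1]{bra-rob}. A KMS$_\infty$ state is a weak* limit of KMS$_{\beta_n}$ states with $\beta_n\to\infty$. A ground state is a state $\phi$ such that $z\mapsto\phi(b\sigma_z(a))$ is bounded in the upper half-plane for all analytic $a$ and $b$.

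Sets of states and of measures carry the weak* topology. Since $\TT(M_L)$ is unital and separable, every sequence of states has a subsequence which converges to a state.

\section{A presentation}\label{sec-pres}

From now on we abbreviate $i_C(f)$ to $f$, and put $v:=i_M(1)$. Then $i_M(x)=xv$, and
\begin{equation}\label{rels}
vf=\alpha_A(f)v\quad\text{and}\quad v^*fv=L(f)\quad\text{for $f\in C(\T^d)$.}
\end{equation}
Conversely, if a unital representation $\pi$ of $C(\T^d)$ and an operator $V$ satisfy these relations, then $\psi(x):=\pi(x)V$ defines a representation $(\psi,\pi)$ of $M_L$, and hence one of $\TT(M_L)$. This is Exel's presentation \cite{e1,br}.

We call $fv^kv^{*l}g$, for $f,g\in C(\T^d)$ and $k,l\geq0$, a \emph{monomial of degree $k-l$}. A monomial $a$ of degree $n$ is analytic, with $\sigma_z(a)=e^{inz}a$.

\begin{lemma}\label{algebra}
\textnormal{(a)} The monomials span a dense $*$-subalgebra of $\TT(M_L)$.

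\smallskip
\textnormal{(b)} Put $s_m:=\gamma_mv$. Then $\{s_m:m\in\Sigma\}$ are isometries with orthogonal ranges, and the projection
\[
P:=1-\sum_{m\in\Sigma}s_ms_m^*
\]
commutes with $C(\T^d)$ and generates $\ker Q$ as a closed ideal.
\end{lemma}

\begin{proof}
The span of the monomials contains $1$, and \eqref{rels} shows that it is invariant under left multiplication by $C(\T^d)$ and by $v$. It is also invariant under left multiplication by $v^*$, because $v^*(fv^kv^{*l}g)$ equals $L(f)v^{k-1}v^{*l}g$ if $k\geq1$, and $v^{*(l+1)}\alpha_A^l(f)g$ if $k=0$. So it is the $*$-algebra generated by $C(\T^d)$ and $v$, which proves (a).

For $m,n\in\Sigma$, \eqref{Lchar} gives $s_m^*s_n=L(\gamma_{n-m})=\delta_{m,n}1$. For all $m,n\in\Z^d$ we have $s_{m+Bn}=s_m\gamma_n$, so $s_ms_m^*$ depends only on the coset $m+B\Z^d$. Since $\gamma_ns_m=s_{m+n}$, conjugation by $\gamma_n$ permutes these $N$ projections, and hence $P$ commutes with $C(\T^d)$. Finally, the element \eqref{kerQ} is $fP$.
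\end{proof}

\section{Two identities for KMS states}\label{sec-formula}

For real $\beta$, we write $K_\beta$ for the set of KMS$_\beta$ states of $(\TT(M_L),\sigma)$, and put
\[
r:=Ne^{-\beta}.
\]
By Lemma~\ref{algebra}(a), a state $\phi$ belongs to $K_\beta$ if and only if
\begin{equation}\label{KMS}
\phi(ab)=e^{-n\beta}\phi(ba)\quad\text{for all monomials $a$ of degree $n$ and all $b$,}
\end{equation}
and $\phi$ vanishes on monomials of nonzero degree. (The last condition is $\sigma$-invariance. For $\beta\neq0$ it follows from \eqref{KMS} with $b=1$.) These conditions show that $K_\beta$ is compact and convex, and that a limit of states $\phi_j\in K_{\beta_j}$ with $\beta_j\to\beta$ belongs to $K_\beta$.

\begin{prop}\label{identities}
Let $\phi\in K_\beta$. Then for $f,g\in C(\T^d)$ and $k,l\geq0$ we have
\begin{align}
\phi(fv^kv^{*l}g)&=\delta_{k,l}\,e^{-k\beta}\phi(L^k(fg)),\label{mono}\\
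\phi(fP)&=\phi(f)-r\phi(L(f)).\label{key}
\end{align}
In particular, $\phi$ is determined by its values on $C(\T^d)$, and $\phi(P)=1-r$.
\end{prop}

\begin{proof}
For $k\neq l$, \eqref{mono} is invariance. For $k=l$, \eqref{KMS} and \eqref{rels} give
\[
\phi(fv^kv^{*k}g)=e^{-k\beta}\phi(v^{*k}gfv^k)=e^{-k\beta}\phi(L^k(fg)).
\]
Thus $\phi(fs_ms_m^*)=\phi(f\gamma_mvv^*\bar\gamma_m)=e^{-\beta}\phi(L(f))$, and summing over $m\in\Sigma$ gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,\textnormal{(a)}]
If $\phi\in K_\beta$, then $1-Ne^{-\beta}=\phi(P)\geq0$.
\end{proof}

\section{Existence of KMS states for $\beta>\log|\det A|$}\label{sec-exist}

The following states are the only ones that we construct explicitly.

\begin{prop}\label{gibbs}
Suppose that $\log N<\beta<\infty$ and $z\in\T^d$. Then there exists $\phi_z\in K_\beta$ such that $\phi_z(fP)=(1-r)f(z)$ for all $f\in C(\T^d)$.
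\end{prop}

\begin{proof}
Let $\HH_j$ be the $L^2$-space of the $N^j$-point set $\sigma_A^{-j}(z)$ for normalised counting measure, and let $\HH=\bigoplus_{j\geq0}\HH_j$. Let $\pi(f)$ be multiplication by $f$ on each summand, and define $V:\HH_j\to\HH_{j+1}$ by $V\xi=\xi\circ\sigma_A$. Then $V\pi(f)=\pi(\alpha_A(f))V$, and for $\xi,\eta\in\HH_j$ we have
\[
(\pi(f)V\xi\,|\,V\eta)=\frac1{N^{j+1}}\sum_{\sigma_A^j(y)=z}\ \sum_{\sigma_A(w)=y}f(w)\xi(y)\overline{\eta(y)}=(\pi(L(f))\xi\,|\,\eta).
\]
So $V$ is an isometry on $\HH$, the relations \eqref{rels} hold, and we obtain a representation $\pi$ of $\TT(M_L)$ with $\pi(v)=V$.

The $N$ isometries $\pi(s_m)$, $m\in\Sigma$, map $\HH_j$ onto mutually orthogonal subspaces of $\HH_{j+1}$. These subspaces span $\HH_{j+1}$, because $\dim\HH_{j+1}=N\dim\HH_j$. Hence $\pi(P)$ is the projection onto the line $\HH_0$, on which $\pi(f)$ is the scalar $f(z)$.

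Let $D$ be the positive operator which is $e^{-j\beta}$ on $\HH_j$. Its trace is $\sum_jr^j=(1-r)^{-1}$, so
\[
\phi_z(a):=(1-r)\Tr(D\pi(a))
\]
defines a state, and $\phi_z(fP)=(1-r)f(z)$. If $a$ is a monomial of degree $n$, then $\pi(a)$ maps $\HH_j$ into $\HH_{j+n}$ (or to $0$ if $j+n<0$), and so $D\pi(a)=e^{-n\beta}\pi(a)D$. Cyclicity of the trace now gives \eqref{KMS}. Since $\beta>0$, it follows that $\phi_z\in K_\beta$.
\end{proof}

\section{Parametrisation of KMS$_\beta$ states}\label{sec-par}

We can now prove Theorem~\ref{main}(b) for finite $\beta$, in a more precise form.

\begin{prop}\label{param}
Suppose that $\log N<\beta<\infty$. Then
\[
\int f\,d\mu_\phi=(1-r)^{-1}\phi(fP)
\]
defines an affine homeomorphism $\phi\mapsto\mu_\phi$ of $K_\beta$ onto $\Prob(\T^d)$. The state $\psi_{\beta,\mu}$ which corresponds to $\mu$ satisfies
\begin{equation}\label{series}
\psi_{\beta,\mu}(f)=(1-r)\sum_{j=0}^\infty r^j\int L^j(f)\,d\mu\quad\text{for $f\in C(\T^d)$.}
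\end{equation}
\end{prop}

\begin{proof}
Since $fP=PfP$ and $\phi(P)=1-r>0$, $\mu_\phi$ is a probability measure. By its definition, the map $\phi\mapsto\mu_\phi$ is affine and continuous. Iterating \eqref{key} gives
\[
\phi(f)=(1-r)\sum_{j=0}^{n-1}r^j\int L^j(f)\,d\mu_\phi+r^n\phi(L^n(f)),
\]
and the last term has modulus at most $r^n\|f\|_\infty\to0$. So $\phi(f)$ is given by the series \eqref{series} with $\mu=\mu_\phi$, and Proposition~\ref{identities} implies that the map is injective.

Because $K_\beta$ is compact and convex, the range is a closed convex subset of $\Prob(\T^d)$. By Proposition~\ref{gibbs}, it contains every point mass. Convex combinations of point masses are dense in $\Prob(\T^d)$, so the map is surjective. Being a continuous bijection between compact Hausdorff spaces, it is a homeomorphism.
\end{proof}

\begin{remark}
Combining \eqref{mono}, \eqref{series} and \eqref{Lchar} gives
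\[
\psi_{\beta,\mu}(\gamma_mv^kv^{*l}\bar\gamma_n)=\delta_{k,l}(1-r)\sum_{\{j\geq k\,:\,m-n\in B^j\Z^d\}}N^{j-k}e^{-j\beta}\int\gamma_{B^{-j}(m-n)}\,d\mu.
\]
Thus the parametrisation is the same as that of \cite[Propositions~6.1 and~7.1]{lrr}.
\end{remark}

\section{KMS states for $\beta=\log|\det A|$}\label{sec-crit}

The next result contains Theorem~\ref{main}(c). Only uniqueness requires a dilation matrix.

\begin{prop}\label{critical}
The set $K_{\log N}$ is nonempty, and each of its elements factors through $Q$. If $A$ is a dilation matrix, then $K_{\log N}$ has exactly one element.
\end{prop}

\begin{proof}
Choose $\beta_j>\log N$ with $\beta_j\to\log N$. Proposition~\ref{gibbs} gives states $\phi_j\in K_{\beta_j}$, and the limit of a convergent subsequence belongs to $K_{\log N}$.

Now let $\phi$ be any state in $K_{\log N}$. Here $r=1$, so $\phi(P)=0$. For a monomial $a$ of degree $n$ and any $b$, \eqref{KMS} and the Cauchy-Schwarz inequality give $\phi(aPb)=N^{-n}\phi(Pba)=0$. By Lemma~\ref{algebra}, $\phi$ vanishes on $\ker Q$, and so factors through $Q$. In particular $\phi(fP)=0$, and \eqref{key} becomes
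\begin{equation}\label{invariant}
\phi(f)=\phi(L(f))\quad\text{for $f\in C(\T^d)$.}
\end{equation}

Suppose that $A$ is a dilation matrix and $m\in\Z^d\setminus\{0\}$. The spectral radius of $B^{-1}$ is less than $1$, so the nonzero vectors $B^{-k}m$ tend to $0$, and hence $B^{-k}m\notin\Z^d$ for some $k$. Then $L^k(\gamma_m)=0$ by \eqref{Lchar}, and $\phi(\gamma_m)=0$ by \eqref{invariant}. So $\phi$ is given on $C(\T^d)$ by Haar measure, and by Proposition~\ref{identities} this determines $\phi$.
\end{proof}

\begin{remark}
If $\phi$ is a KMS$_\beta$ state of $(\OO(M_L),\sigma)$, then $\phi\circ Q$ belongs to $K_\beta$ and vanishes at $P$, which forces $r=1$. So the Exel crossed product of a dilation matrix has just one KMS state, and its inverse temperature is $\log N$.
\end{remark}

\section{KMS$_\infty$ and ground states}\label{sec-ground}

It remains to prove part (d) and the case $\beta=\infty$ of part (b).

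\begin{prop}\label{ground}
Every ground state of $(\TT(M_L),\sigma)$ is a KMS$_\infty$ state, and restriction to $C(\T^d)$ is an affine homeomorphism of the KMS$_\infty$ states onto $\Prob(\T^d)$.
\end{prop}

\begin{proof}
Let $G$ be the compact convex set of states which vanish on every monomial $fv^kv^{*l}g$ with $(k,l)\neq(0,0)$. By Lemma~\ref{algebra}(a), restriction is a continuous affine injection of $G$ into $\Prob(\T^d)$.

Letting $\beta\to\infty$ in \eqref{mono} shows that $G$ contains the KMS$_\infty$ states. It also contains every ground state $\phi$. Indeed, if $b=fv^k$ with $k\geq1$, then $\phi(b\sigma_{it}(b^*))=e^{kt}\phi(bb^*)$ is bounded for $t>0$. So $\phi(bb^*)=0$, and the Cauchy-Schwarz inequality gives $\phi(bc)=0=\phi(cb^*)$ for all $c$.

Given $\mu\in\Prob(\T^d)$, choose $\beta_j\to\infty$ such that the states $\psi_{\beta_j,\mu}$ converge. The limit is a KMS$_\infty$ state, and it restricts to $\mu$, because \eqref{series} gives
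\[
\Big|\psi_{\beta,\mu}(f)-\int f\,d\mu\Big|\leq 2Ne^{-\beta}\|f\|_\infty.
\]
So restriction, which is injective on $G$, already maps the subset of KMS$_\infty$ states onto $\Prob(\T^d)$. That subset is therefore all of $G$, and both assertions follow.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
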